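\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}
\DeclareMathOperator{\Homeo}{Homeo}

\begin{document}

\title[Periodic points and free subgroups]{Periodic points and free subgroups for group actions on uniquely arcwise connected continua}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A group acting on a uniquely arcwise connected continuum either has a periodic point of order $\leq 2$, or contains a free subgroup of rank $2$ which preserves no probability measure. Moreover, a topological group has a periodic point of order $\le 2$ in all its continuous actions on such continua if and only if it has one in all its continuous actions on dendrites. Without metrizability both statements fail, already for $\mathbb Z$.
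\end{abstract}
\maketitle

\section{Introduction}

We first fix the terminology, and then review earlier work and state the results.

\subsection{Basic notions}
All actions are by homeomorphisms, and groups are not assumed to be countable. Let a group $G$ act on a space $X$. A point $x$ is a {\it periodic point of order $n$} if its orbit $Gx$ has exactly $n<\infty$ elements, and a {\it fixed point} if $n=1$. Thus $G$ has a periodic point of order $\le 2$ exactly when some subgroup of index $\le2$ has a fixed point. An action of a topological group is {\it continuous} if the map $G\times X\to X$ is continuous.

A {\it continuum} is a nonempty compact connected metrizable space, and an {\it arc} is a homeomorphic copy of $[0,1]$. A space is {\it uniquely arcwise connected} if any two distinct points $x,y$ are the end points of exactly one arc $[x,y]$; we put $[x,x]=\{x\}$. The locally connected uniquely arcwise connected continua are the {\it dendrites}. Other uniquely arcwise connected continua are the Warsaw circle, which contains a ray without a limit, and the cone over the Cantor set, which contains uncountably many disjoint arcs.

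\subsection{Backgrounds and the main theorems}
Mohler \cite{Moh} answered a question of Bing by showing that homeomorphisms of uniquely arcwise connected continua have fixed points. Common fixed points on these continua were later found for nilpotent groups by Shi and Sun \cite{SS}, for compact groups and torsion groups by Vejnar \cite{Ve}, and for ${\rm Aut}(F_n)$ and ${\rm SL}_n(\mathbb Z)$, $n\ge 3$, by S.~Ye \cite{Ye}, who needs no compactness. Periodic points of order $\le2$ were obtained for solvable groups by Shi and Zhou \cite{SZ}, and then for all countable amenable groups by Shi and X.~Ye \cite{SY}.

More is known for dendrites. Duchesne and Monod \cite{DM} proved that an action on a dendrite has a periodic point of order $\leq 2$ if the group has no nonabelian free subgroup, and also if it is a higher rank lattice. In the final remark of \cite{SY} it is observed that, for countable groups, such results pass from dendrites to a uniquely arcwise connected continuum provided that the action on this continuum has an invariant measure. We remove both the invariant measure and the countability.

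\begin{thm}\label{main}
For any action of a group $G$ on a uniquely arcwise connected continuum $X$, exactly one of the following holds:
\begin{enumerate}
\item $G$ has a periodic point of order $\le 2$;
\item $G$ contains a free subgroup of rank $2$ which preserves no Borel probability measure on $X$.
\end{enumerate}
\end{thm}

In particular, the theorem of \cite{SY} holds for every group without nonabelian free subgroups, such as the nonamenable groups of Monod \cite{Mon}, and for continuous actions of all amenable topological groups. The infinite dihedral group acting on $[-\infty,+\infty]$ shows that the bound $2$ is sharp. Case (2) occurs for the free group of rank $2$ acting on the end compactification of its Cayley tree.

Many groups which do contain free subgroups still have a periodic point in every action. The next theorem, from which Theorem \ref{main} will be deduced, reduces the whole question to dendrites.

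\begin{thm}\label{reduction}
Let a group $G$ act without fixed points on a uniquely arcwise connected continuum $X$. Then there are a dendrite $D$, an action of $G$ on $D$, and an equivariant Borel map $\pi:X\to D$, such that a subgroup of $G$ has a fixed point in $X$ if and only if it has a fixed point in $D$. If $G$ is a topological group acting continuously on $X$, then its action on $D$ is continuous.
\end{thm}

\begin{cor}\label{transfer}
For a topological group $G$ (for example, any discrete group) the following are equivalent:
\begin{enumerate}
\item every continuous action of $G$ on a uniquely arcwise connected continuum has a periodic point of order $\le2$;
\item every continuous action of $G$ on a dendrite has a periodic point of order $\le2$.
\end{enumerate}
The same equivalence holds for fixed points.
\end{cor}

\begin{cor}\label{examples}
Every action of each of the following groups on a uniquely arcwise connected continuum has a periodic point of order $\le2$:
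\begin{enumerate}
\item a lattice in $\mathbf G(k)$, where $k$ is a local field and $\mathbf G$ is a connected almost $k$-simple algebraic group of $k$-rank at least $2$;
\item a lattice in a product of at least two connected locally compact groups, whose projection to every proper subproduct is dense;
\item a group with two commuting co-amenable subgroups, such as the wreath product $Q\wr\mathbb Z$ for an arbitrary group $Q$.
\end{enumerate}
\end{cor}

Since no hypothesis on the group remains, it is natural to ask whether the metrizability of $X$ can be dropped as well. It cannot, even in Mohler's theorem.

\begin{thm}\label{nonmetric}
There is a nonempty uniquely arcwise connected compact Hausdorff space which admits a homeomorphism without periodic points.
\end{thm}

The plan of completing the convex hull of an orbit to a dendrite is taken from \cite{SY}. It meets two obstacles. First, a fixed point in the completion may correspond to a ray which has no limit in $X$. In \cite{Moh} and \cite{SY} such rays are handled with an invariant measure. We use instead a stationary measure of a symmetric random walk, which always exists. The argument is adapted from the work of Deroin, Kleptsyn, Navas and Parwani \cite{DKN,DKNP} on groups acting on the line; in our setting the ray is not invariant, and the measure need not charge it. Second, for an uncountable group it is not clear that any invariant set is a countable union of arcs. We find such a set by a Baire category argument.

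Section 2 collects the preliminaries. Section 3 treats groups which fix the end of a ray. The dendrite $D$ is constructed in Section 4, and Theorems \ref{main} and \ref{reduction} and their corollaries are proved in Section 5. Section 6, which is independent of the others, contains the proof of Theorem \ref{nonmetric}.

\section{Preliminaries}
This section contains the facts about convex sets, dendrites, rays and stationary measures that are needed later. In Sections 2--5, $X$ is a uniquely arcwise connected continuum.

\subsection{Convex hulls and quasi-retractions}
A subset of $X$ is {\it convex} if it contains $[x,y]$ whenever it contains $x$ and $y$. The {\it convex hull} $[A]$ is the smallest convex set containing $A$. By a {\it tree} in $X$ we mean the convex hull of a nonempty finite set. It is a point or a finite union of arcs, and so it is a dendrite.

Let $F\subset X$ be nonempty, compact and convex. For $x\in X$ there is a unique point $r_F(x)\in F$ with $[x,r_F(x)]\cap F=\{r_F(x)\}$, and
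\begin{equation}\label{gate}
[x,a]=[x,r_F(x)]\cup[r_F(x),a]\qquad\text{for all }a\in F.
\end{equation}
As in \cite{SY}, we call $r_F:X\to F$ the {\it quasi-retraction} onto $F$. It is constant on each $[x,r_F(x)]$, so its fibers are convex. It need not be continuous. The use of analytic sets in the next lemma goes back to \cite{Moh}.

\begin{lem}\label{retr}
Let $F\subset F'$ be nonempty compact convex subsets of $X$.
\begin{enumerate}
\item $r_F\circ r_{F'}=r_F$, and $g\circ r_F=r_{gF}\circ g$ for every homeomorphism $g$ of $X$.
\item If $r_F(a)\ne r_F(b)$, then $[r_F(a),r_F(b)]\subset[a,b]$.
\item The map $r_F$ is Borel.
\end{enumerate}
\end{lem}
\begin{proof}
(1) By \eqref{gate} for $F'$, the point $r_{F'}(x)$ lies in $[x,r_F(x)]$, on which $r_F$ is constant. The second formula follows from the definition.

(2) The sets $[a,r_F(a)]$ and $[r_F(b),b]$ lie in different fibers, and each meets $F$ in one point. Together with $[r_F(a),r_F(b)]$ they therefore form an arc from $a$ to $b$.

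(3) The injective paths $\gamma:[0,1]\to X$ such that $\gamma(1)\in F$ and $\gamma([0,1-\frac1n])\cap F=\emptyset$ for all $n$ form a $G_\delta$ subset of the Polish space $C([0,1],X)$. The graph of $r_F$ is the union of the diagonal of $F$ and the image of this subset under $\gamma\mapsto(\gamma(0),\gamma(1))$. Hence it is analytic. A map between Polish spaces with analytic graph is Borel \cite[Theorem 14.12]{Ke}.
\end{proof}

\subsection{Dendrites}
We use the following standard properties of a dendrite $D$; see \cite[Chapter X]{Na} and \cite[Section 2]{DM}. Connected subsets of $D$ are convex, and subcontinua are dendrites. The quasi-retraction of $D$ onto a subdendrite is continuous. Each component of $D\setminus\{p\}$ is open, and its complement is a subdendrite. If $D$ is neither a point nor an arc, then $D\setminus\{p\}$ has at least three components for some $p$. A family of pairwise intersecting subdendrites has a common point. Finally, the inverse limit of a sequence of dendrites whose bonding maps are continuous surjections with connected fibers is a dendrite.

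By Zorn's lemma, every action on a dendrite has a minimal invariant subdendrite. The next lemma is essentially contained in the proof of \cite[Theorem 1.7]{DM}. We include the argument because the assertion about measures is not part of that statement.

\begin{lem}\label{pingpong}
If $G$ acts on a dendrite $D$ with no periodic point of order $\le2$, then $G$ contains a free subgroup of rank $2$ which preserves no Borel probability measure on $D$.
\end{lem}
\begin{proof}
The quasi-retraction onto an invariant subdendrite is equivariant, and so sends invariant measures of any subgroup to invariant measures. We may thus assume that $D$ has no proper invariant subdendrite. For each proper subdendrite $Y$ there is then $g\in G$ with $gY\cap Y=\emptyset$. Indeed, otherwise the translates of $Y$ would intersect pairwise, and their intersection would be a proper invariant subdendrite.

As $D$ is neither a point nor an arc, some $D\setminus\{p\}$ has three distinct components $W_1,W_2,W_3$. Choose $g$ with $g(D\setminus W_3)\subset W_3$. The open sets
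$$V_1=W_1,\quad V_2=W_2,\quad V_3=gW_1,\quad V_4=gW_2$$
are pairwise disjoint, and their complements are proper subdendrites. Choose $g_i\in G$ with $g_i(D\setminus V_i)\subset V_i$, and put $a=g_2g_1$ and $b=g_4g_3$. Then
$$a(D\setminus V_1)\subset V_2,\qquad b(D\setminus V_3)\subset V_4,$$
and hence also $a^{-1}(D\setminus V_2)\subset V_1$ and $b^{-1}(D\setminus V_4)\subset V_3$. By the ping-pong lemma, $a$ and $b$ freely generate a free group. A probability measure $m$ invariant under it would satisfy $m(V_1)+m(V_2)\ge1$ and $m(V_3)+m(V_4)\ge1$, which is impossible.
\end{proof}

\begin{lem}\label{twosides}
If a group $H$ acts on a dendrite $D$ without fixed points, then there are $p\in D$ and distinct components $U,V$ of $D\setminus\{p\}$ such that every $H$-orbit meets both $U$ and $V$.
\end{lem}
\begin{proof}
A minimal invariant subdendrite $D'$ is not a point, so it contains an arc. Let $p$ be a point of this arc other than its end points, and let $U,V$ be the components of $D\setminus\{p\}$ containing the end points. If some orbit misses $U$, then $E=\bigcap_{h\in H}h(D\setminus U)$ is nonempty, and so it is an invariant subdendrite. For $e\in E$ we have $r_{D'}(e)\in[e,p]\subset D\setminus U$. Thus $r_{D'}(E)$ is a proper invariant subdendrite of $D'$, a contradiction. The same argument applies to $V$.
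\end{proof}

\subsection{Rays and ends}
A {\it ray} in $X$ is a continuous injection $\phi:[0,\infty)\to X$, and its {\it tails} are the sets $\phi([a,\infty))$. Note that $\phi([s,t])=[\phi(s),\phi(t)]$. Hence, if two rays satisfy $\phi([a,\infty))=\psi([b,\infty))$, then the bijection $\psi^{-1}\circ\phi:[a,\infty)\to[b,\infty)$ preserves betweenness, and so it is an increasing homeomorphism. Having a common tail is therefore an equivalence relation on rays. We call its classes the {\it ends} of $X$; they are permuted by the homeomorphisms of $X$.

A ray $\phi$ is {\it oscillatory} if $\phi(t)$ has no limit as $t\to\infty$. Fix such a ray. None of its tails lies in an arc, since a continuous injection of an interval into $[0,1]$ is monotone. For each $x\in X$, the set $\{t:\phi(t)\in[\phi(0),x]\}$ is thus a compact interval $[0,\ell(x)]$. The function $\ell:X\to[0,\infty)$ is Borel by Lemma \ref{retr}, because
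$$\{x:\ell(x)\ge t\}=r_{\phi([0,t])}^{-1}(\phi(t)).$$
The set
$$R_x=[x,\phi(\ell(x))]\cup\phi([\ell(x),\infty))$$
is the image of a ray which starts at $x$ and is equivalent to $\phi$. Write $x\preceq y$ if $y\in R_x$. In that case $R_y$ is the tail of $R_x$ starting at $y$, so $\preceq$ is a partial order on $X$. By the definition of $\ell$,
\begin{equation}\label{level}
x\preceq\phi(t)\iff \ell(x)\le t.
\end{equation}
We also have $x\preceq y$ if and only if $y\in[x,\phi(t)]$ for all large $t$. So the order depends only on the end of $\phi$, and every homeomorphism fixing this end preserves it.

\begin{lem}\label{bounded}
Suppose that $G$ acts on $X$ and fixes the end of the oscillatory ray $\phi$. If $\ell$ is bounded on some orbit, then $G$ has a fixed point.
\end{lem}
\begin{proof}
Let $\ell\le t$ on an orbit $A$. Then $R_a=[a,\phi(t)]\cup\phi([t,\infty))$ for $a\in A$. The intersection of the sets $[a,\phi(t)]$, $a\in A$, is a compact convex subset of each of them and contains $\phi(t)$. So it has the form $[z,\phi(t)]$. The set of upper bounds of $A$ is
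$$\bigcap_{a\in A}R_a=[z,\phi(t)]\cup\phi([t,\infty))=R_z .$$
Thus $z$ is the least upper bound of $A$. Since $G$ preserves $A$ and $\preceq$, it fixes $z$.
\end{proof}

\subsection{Stationary measures}
Let $G$ act on $X$ and be generated by a nonempty finite set $S=S^{-1}$. For a bounded Borel function $u$ on $X$, put
$$Pu(x)=\frac1{|S|}\sum_{s\in S}u(sx).$$
By the Markov--Kakutani fixed point theorem there is a Borel probability measure $\nu$ on $X$ which is {\it stationary}, that is,
\begin{equation}\label{stat}
\nu(A)=\frac1{|S|}\sum_{s\in S}\nu(s^{-1}A)=\frac1{|S|}\sum_{s\in S}\nu(sA)
\end{equation}
for every Borel set $A$. It follows that $\int Pu\,d\nu=\int u\,d\nu$, and that $G$ maps null sets to null sets. The following lemma is well known.

\begin{lem}\label{subharm}
If $u\ge0$ is a bounded Borel function with $Pu\ge u$, then $u$ is constant on $Gx$ for $\nu$-almost every $x$.
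\end{lem}
\begin{proof}
Since $\int P(u^2)\,d\nu=\int u^2\,d\nu$, we have
$$\frac1{|S|}\sum_{s\in S}\int\big(u(sx)-u(x)\big)^2\,d\nu(x)=2\int u\,(u-Pu)\,d\nu\le0 .$$
So the set $N$ of points $x$ with $u(sx)\ne u(x)$ for some $s\in S$ is null. As $G$ is countable, $GN$ is null too, and $u$ is constant on each orbit outside $GN$.
\end{proof}

\section{Actions which fix an end}
The theorem of this section replaces \cite[Theorem 4.1]{SY}, where the group is countable and amenable.

\begin{thm}\label{end}
If a group $G$ acts on $X$ and fixes an end of $X$, then $G$ has a fixed point in $X$.
\end{thm}
\begin{proof}
The fixed point sets of the elements of $G$ are compact, and it suffices to show that any finitely many of them intersect. So we assume that $G$ is generated by a finite set $S=S^{-1}$, and we take $P$ and $\nu$ as in Section 2.4.

Let $\phi$ be a ray representing the fixed end. If $\phi(t)$ converges, its limit is a fixed point, because equivalent rays have the same limit. Assume that $\phi$ is oscillatory, and put
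$$\Phi(t)=\nu(\{\ell\le t\}),\qquad t\ge0 .$$
This function is nondecreasing and tends to $1$. By Lemma \ref{bounded}, we only need an orbit on which $\ell$ is bounded.

\medskip
\noindent{\bf Case 1.} $\Phi(t)=1$ for some $t$. Then $\bigcap_{g\in G}g\{\ell\le t\}$ has full measure, and $\ell\le t$ on the orbit of any of its points.

\medskip
\noindent{\bf Case 2.} $\Phi(t)<1$ for all $t$. Since $S$ is finite and fixes the end of $\phi$, there are $c\ge0$ and increasing homeomorphisms $\sigma_s:[c,\infty)\to[\sigma_s(c),\infty)$ such that
$$s\phi(t)=\phi(\sigma_s(t))\qquad(s\in S,\ t\ge c).$$
As $s$ preserves $\preceq$, \eqref{level} gives
\begin{equation}\label{shift}
\ell(x)\le t\iff\ell(sx)\le\sigma_s(t)\qquad(x\in X,\ t\ge c).
\end{equation}
In other words, $s\{\ell\le t\}=\{\ell\le\sigma_s(t)\}$. By \eqref{stat},
\begin{equation}\label{harm}
\Phi(t)=\frac1{|S|}\sum_{s\in S}\Phi(\sigma_s(t))\qquad(t\ge c).
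\end{equation}
Let $\ell(x)>c$. Then \eqref{shift} with $t=c$ gives $\ell(sx)>\sigma_s(c)$, so $\ell(sx)=\sigma_s(t')$ for some $t'>c$. Now \eqref{shift} says that $\ell(x)\le t$ is equivalent to $t'\le t$ for all $t\ge c$. Hence $t'=\ell(x)$, that is, $\ell(sx)=\sigma_s(\ell(x))$. Together with \eqref{harm} this yields
\begin{equation}\label{harm2}
P(\Phi\circ\ell)(x)=\Phi(\ell(x))\qquad\text{whenever }\ell(x)>c .
\end{equation}

Consider the bounded Borel function
$$u(x)=\max\{\Phi(\ell(x))-\Phi(c),\,0\}.$$
If $u(x)=0$, then clearly $Pu(x)\ge u(x)$. If $u(x)>0$, then $\ell(x)>c$, and by \eqref{harm2}
$$Pu(x)\ge P(\Phi\circ\ell)(x)-\Phi(c)=u(x).$$
So Lemma \ref{subharm} applies to $u$.

Since $\Phi(c)<1$, there is $t_1$ with $\Phi(t_1)>\Phi(c)$. The function $u$ is positive on $\{\ell>t_1\}$, a set of measure $1-\Phi(t_1)>0$. Hence there is an orbit on which $u$ is a positive constant. On this orbit $\Phi\circ\ell$ is constant, and the constant is less than $1$. As $\Phi(t)\to1$, the function $\ell$ is bounded on the orbit.
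\end{proof}

\section{Induced actions on dendrites}
We now attach a dendrite to the convex hull of a countable set, and compare its fixed points with those of $X$. We then show that every action without fixed points preserves such a convex hull.

\subsection{Completions}
The following construction is a version of the metric completion in \cite[Section 3]{SY}. Describing it as an inverse limit provides a map defined on all of $X$.

Let $T=[\{x_1,x_2,\dots\}]$ be the convex hull of a nonempty countable subset of $X$, and let $T_n=[\{x_1,\dots,x_n\}]$. Then $T=\bigcup_nT_n$. The family $\mathcal F$ of all trees contained in $T$ is directed by inclusion, and the sequence $(T_n)$ is cofinal in it. Using Lemma \ref{retr}(1), define
$$D(T)=\Big\{(\xi_F)\in\prod_{F\in\mathcal F}F:\ r_F(\xi_{F'})=\xi_F\text{ whenever }F\subset F'\Big\}$$
and
$$\pi:X\to D(T),\qquad\pi(x)=(r_F(x))_{F\in\mathcal F}.$$
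The bonding maps $r_F|_{F'}$ are continuous surjections with connected fibers. By cofinality, $D(T)$ is the inverse limit of the sequence $(T_n)$. Hence $D(T)$ is a dendrite, and $\pi$ is Borel by Lemma \ref{retr}(3).

The map $\pi$ is injective on $T$ and continuous on each $F\in\mathcal F$. Therefore
\begin{equation}\label{arcs}
\pi([x,y])=[\pi(x),\pi(y)]\qquad(x,y\in T).
\end{equation}
For $\xi\in D(T)$ we write $\xi_n=\xi_{T_n}$. The points $\pi(\xi_n)$ and $\xi$ have the same coordinates in $T_1,\dots,T_n$, so
\begin{equation}\label{dense}
\pi(\xi_n)\to\xi\qquad(n\to\infty).
\end{equation}

\begin{lem}\label{cut}
If $D(T)\setminus\{p\}$ is disconnected, then $p=\pi(x)$ for some $x\in T$. Moreover, if $a,b\in X$ and $\pi(a),\pi(b)$ lie in different components of $D(T)\setminus\{p\}$, then $x\in[a,b]$.
\end{lem}
\begin{proof}
By \eqref{arcs} and \eqref{dense}, $\pi(T)$ is connected and dense. So every set containing it is connected, which proves the first assertion. Put $a_n=r_{T_n}(a)$ and $b_n=r_{T_n}(b)$. By \eqref{dense}, for large $n$ the points $\pi(a_n)$ and $\pi(b_n)$ lie in different components of $D(T)\setminus\{p\}$. Then $a_n\ne b_n$, and $x\in[a_n,b_n]$ by \eqref{arcs}. Lemma \ref{retr}(2) gives $x\in[a,b]$.
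\end{proof}

\subsection{Induced actions}
Suppose that a group $G$ acts on $X$ and preserves $T$. Then $G$ permutes $\mathcal F$. By Lemma \ref{retr}(1), the formula
$$(g\xi)_{gF}=g(\xi_F)$$
defines an action of $G$ on $D(T)$ by homeomorphisms, and $\pi$ is equivariant. We call it the {\it induced action}.

\begin{prop}\label{same}
The group $G$ has a fixed point in $X$ if and only if it has a fixed point in $D(T)$.
\end{prop}
\begin{proof}
The map $\pi$ sends fixed points to fixed points. Conversely, let $\xi\in D(T)$ be fixed. If the sequence $(\xi_n)$ is eventually equal to a point $x$, then $\xi=\pi(x)$, and $x$ is fixed because $\pi$ is injective on $T$.

Assume that $(\xi_n)$ is not eventually constant. For $o\in T$ put
$$L_o=\bigcup\{[o,\xi_F]:\ o\in F\in\mathcal F\}.$$
Since $g(\xi_F)=\xi_{gF}$, we have $gL_o=L_{go}$ for all $g\in G$. If $o\in F\subset F'$, then $[o,\xi_F]\subset[o,\xi_{F'}]$ by \eqref{gate}. So, for any $m$ with $o\in T_m$, the set $L_o$ is the union of the increasing sequence $([o,\xi_n])_{n\ge m}$, which does not stabilize. It is thus the image of a ray having $\bigcup_{n\ge m}[\xi_m,\xi_n]$ as a tail. Any two points of $T$ lie in a common $T_m$, so all these rays define the same end. This end is fixed by $G$, and Theorem \ref{end} gives a fixed point in $X$.
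\end{proof}

\subsection{Uncountable groups}
A countable group preserves the convex hull of any orbit, so the construction above applies to it. For other groups we use the topology of uniform convergence, in which the homeomorphism group of a compact metric space is a Polish group. We need two facts about a Polish group $\Gamma$. A Borel subset of $\Gamma$ which is invariant under right translation by a dense subgroup is meager or comeager \cite[Theorem 8.46]{Ke}. A Borel homomorphism from $\Gamma$ to a Polish group is continuous \cite[Theorem 9.10]{Ke}.

\begin{prop}\label{baire}
Let $\Gamma$ be a closed subgroup of $\Homeo(X)$ with no fixed point in $X$. Then $\Gamma$ preserves the convex hull $T$ of some nonempty countable set, and the induced action of $\Gamma$ on $D(T)$ is continuous.
\end{prop}
\begin{proof}
{\bf Step 1: the set $T$.} Let $H$ be a countable dense subgroup of $\Gamma$. Point stabilizers are closed, so $H$ has no fixed point in $X$. Let $T'$ be the convex hull of an $H$-orbit, and let $\pi':X\to D(T')$ be the associated $H$-equivariant Borel map. By Proposition \ref{same}, $H$ has no fixed point in $D(T')$. Take $p,U,V$ as in Lemma \ref{twosides}, and write $p=\pi'(x)$ with $x\in T'$ by Lemma \ref{cut}. Put $T=[Hx]$.

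\medskip
\noindent{\bf Step 2: invariance.} For $W\in\{U,V\}$ consider the Borel set
$$A_W=\{g\in\Gamma:\ \pi'(ghx)\in W\text{ for some }h\in H\}.$$
It is invariant under right translation by $H$. For every $g\in\Gamma$, the $H$-orbit of $\pi'(gx)$ meets $W$, so $hg\in A_W$ for some $h\in H$. Thus countably many left translates of $A_W$ cover $\Gamma$. Hence $A_W$ is not meager, and so it is comeager.

Let $A=A_U\cap A_V$. If $g\in A$, there are $h,h'\in H$ with $\pi'(ghx)\in U$ and $\pi'(gh'x)\in V$. By Lemma \ref{cut},
$$x\in[ghx,gh'x]=g[hx,h'x]\subset gT.$$
The set $B=\bigcap_{h\in H}hA$ is comeager. For $g\in B$ and $h\in H$ we have $h^{-1}g\in A$, and so $hx\in gT$. As $gT$ is convex, it follows that $T\subset gT$. Consequently the subgroup $\{g\in\Gamma:gT=T\}$ contains the comeager set $B\cap B^{-1}$. Two comeager sets cannot be disjoint, so this subgroup has only one coset, and equals $\Gamma$.

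\medskip
\noindent{\bf Step 3: continuity.} Let $d$ be a metric on $D(T)$, and choose a countable set $Q\subset T$ such that $\pi(Q)$ is dense in $D(T)$. For $f\in\Homeo(D(T))$, the uniform distance from $f$ to the homeomorphism induced by $g\in\Gamma$ equals
$$\sup_{q\in Q}d\big(\pi(gq),f(\pi(q))\big).$$
This is a Borel function of $g$. Hence the homomorphism $\Gamma\to\Homeo(D(T))$ is Borel, and therefore continuous.
\end{proof}

\section{Proofs of the main theorems}
It remains to combine the results of Section 4 with what is known for dendrites.

\begin{proof}[Proof of Theorem \ref{reduction}]
Let $\Gamma$ be the closure of the image of $G$ in $\Homeo(X)$. Take $T$ as in Proposition \ref{baire}, and let $D=D(T)$, with the induced action and the map $\pi$ of Section 4.1. Every subgroup of $G$ preserves $T$, so the assertion about fixed points is Proposition \ref{same}. If $G$ acts continuously on the compact space $X$, then the homomorphism $G\to\Gamma$ is continuous, and so is the action of $G$ on $D$.
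\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
A finite orbit carries an invariant probability measure, so (1) and (2) exclude each other. Suppose that (1) fails, and take $D$ and $\pi$ from Theorem \ref{reduction}. No subgroup of index $\le2$ has a fixed point in $X$, hence none has a fixed point in $D$. By Lemma \ref{pingpong}, some free subgroup of rank $2$ preserves no Borel probability measure on $D$. It preserves none on $X$ either, since the image of an invariant measure under $\pi$ is invariant.
\end{proof}

\begin{proof}[Proof of Corollaries \ref{transfer} and \ref{examples}]
Dendrites are uniquely arcwise connected continua, so (1) implies (2) in Corollary \ref{transfer}. Conversely, suppose that a continuous action on $X$ has no periodic point of order $\le2$, respectively no fixed point. Theorem \ref{reduction}, applied to the subgroups of index $\le2$, respectively to $G$ itself, gives a continuous action on a dendrite with the same property.

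The groups in Corollary \ref{examples}, taken with the discrete topology, satisfy condition (2) of Corollary \ref{transfer} by \cite[Theorems 1.1, 1.4 and 1.5]{DM}; for the wreath products see \cite[Section 6]{DM}.
\end{proof}

\section{A nonmetrizable example}
Here we prove Theorem \ref{nonmetric}. In a torus, we blow up every point outside an irrational line to an arc, using Fedorchuk's method of resolutions (see \cite{Wa}). We then join each of these arcs to the line by a new arc, equivariantly under a translation.

In Hausdorff spaces one often also admits {\it generalized arcs}, that is, compact connected linearly ordered spaces with more than one point. The example works with either convention. Any two of its points are joined by an ordinary arc, and it contains no {\it simple closed curve}, by which we mean a union of two generalized arcs that have the same end points and are otherwise disjoint. As two different generalized arcs with the same end points would yield such a curve, these properties imply unique arcwise connectedness.

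\begin{proof}[Proof of Theorem \ref{nonmetric}]
Let $Y=\mathbb R^3/\mathbb Z^3$ with its flat metric $\rho$, let $q:\mathbb R^3\to Y$ be the projection, and let $v=(1,\sqrt2,0)$. The map $q$ is injective on every line parallel to $v$. The isometry $\tau(y)=y+q(v)$ has no periodic points and preserves the sets
$$L=q(\mathbb Rv),\qquad Y_0=Y\setminus L.$$
Choose a set $E\subset Y_0$ which meets each $\tau$-orbit in $Y_0$ exactly once.

\medskip
\noindent{\bf Step 1: a family of paths.} We construct paths $\alpha_w:[0,1]\to Y$, for $w\in Y_0$, such that
\begin{enumerate}
\item[(a)] $\alpha_w(0)\in L$, $\alpha_w(1)=w$, and $\alpha_{\tau w}=\tau\circ\alpha_w$;
\item[(b)] the image of $\alpha_w$ has diameter at least $1/2$;
\item[(c)] for each $y\in Y_0$, the set $W_y=\{w\in Y_0:y\in\alpha_w([0,1])\}$ is countable.
\end{enumerate}

Well-order $E$ so that each element has fewer than $2^{\aleph_0}$ predecessors, and fix a lift $\tilde w\in\mathbb R^3$ of each $w\in E$. We recursively choose a point $m_w$ on the curve $\{(t,t^2,t^3):t>1\}$, and let $\beta_w$ be the broken line from $0$ through $m_w$ to $\tilde w$. We require that $m_w$ avoid the affine spans of $\sigma\cup\{0\}$ and of $\sigma\cup\{\tilde w\}$, for both segments $\sigma$ of every earlier broken line. This is possible, since each such span lies in a plane and so meets the curve in at most three points. Then $\beta_w\setminus\{0,\tilde w\}$ misses all earlier broken lines. Hence a nonzero point of $\mathbb R^3$ lies on at most two of the $\beta_w$.

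For $w\in E$ let $\alpha_w$ be the projection of $\beta_w$ to $Y$, and put $\alpha_{\tau^nw}=\tau^n\circ\alpha_w$ for $n\in\mathbb Z$. Then (a) holds, and (b) holds because $|m_w|>1$. If $y\in Y_0$ lies on $\alpha_{\tau^nw}$ with $w\in E$, then $\beta_w$ contains one of the countably many lifts of points of the orbit of $y$. These lifts are nonzero, which proves (c).

Next we choose numbers $\varepsilon(y,w)\ge0$ for $y,w\in Y_0$. For $y\in E$, list $W_y$ without repetition as $w_1,w_2,\dots$, and choose $0<\varepsilon(y,w_k)\le1/k$ such that
\begin{equation}\label{eps}
\varepsilon(y,w_k)\le\rho(e,y)\qquad\text{for }e\in\{\alpha_{w_k}(0),\alpha_{w_k}(1)\}\setminus\{y\}.
\end{equation}
Put $\varepsilon(y,w)=0$ for $w\notin W_y$, and extend by $\varepsilon(\tau^ny,\tau^nw)=\varepsilon(y,w)$. For each $y\in Y_0$ and $\delta>0$, only finitely many $w$ satisfy $\varepsilon(y,w)\ge\delta$.

\medskip
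\noindent{\bf Step 2: the space and the homeomorphism.} We write the points of the compact Hausdorff space
$$Z=Y\times[-1,1]^{Y_0}\times(\mathbb R/\mathbb Z)^{Y_0}$$
as $(z,a,b)$, and denote by $p:Z\to Y$ the first projection. The set
$$K=\Big\{(z,a,0)\in Z:\ a_y=\sin\frac1{\rho(z,y)}\ \text{ for all }y\in Y_0\setminus\{z\}\Big\}$$
is closed. For $w\in Y_0$ and $t\in[0,1]$ define $\gamma_w(t)=(\alpha_w(t),a,b)$, where
$$a_y=\sin\frac1{\max\{\rho(\alpha_w(t),y),\,\varepsilon(y,w)\}}\qquad(y\in Y_0),$$
$b_w=t+\mathbb Z$, and $b_y=0$ for $y\ne w$. The denominators never vanish, so $\gamma_w$ is continuous. It is injective, as one sees from the coordinate $b_w$ and from $\alpha_w(0)\ne\alpha_w(1)$. Thus $A_w=\gamma_w([0,1])$ is an arc. Its end points lie in $K$ by \eqref{eps}. Put
$$X=K\cup\bigcup_{w\in Y_0}A_w .$$
The sets $A_w^\circ=\gamma_w((0,1))=X\cap\{b_w\ne0\}$ are open in $X$, pairwise disjoint, and disjoint from $K$.

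To see that $X$ is compact, let a net in $X$ converge to $(z,a,b)\in Z$. If the net is frequently in $K$, or frequently in a single $A_w$, then its limit lies in $X$. Otherwise it eventually has the form $\gamma_{w_i}(t_i)$, where $w_i$ eventually leaves every finite set. Then $b=0$. For $y\in Y_0\setminus\{z\}$ we have $\varepsilon(y,w_i)\to0$ and $\rho(\alpha_{w_i}(t_i),y)\to\rho(z,y)>0$, so $a_y=\sin(1/\rho(z,y))$. Hence the limit lies in $K$.

The homeomorphism
$$f(z,a,b)=(\tau z,\ a\circ\tau^{-1},\ b\circ\tau^{-1})$$
of $Z$ satisfies $f(K)=K$ and $f\circ\gamma_w=\gamma_{\tau w}$. So it restricts to a homeomorphism of $X$. It has no periodic points, because $p\circ f=\tau\circ p$.

\medskip
\noindent{\bf Step 3: arcs in $K$.} For $y\in Y_0$, the set $K_y=K\cap p^{-1}(y)$ is an arc, parametrized by $a_y$. The set $K_L=K\cap p^{-1}(L)$ is mapped homeomorphically onto $L$ by $p$. Since $A_w$ joins $K_L$ to $K_w$, any two points of $X$ are joined by an ordinary arc.

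We claim that a generalized arc in $K$ which meets some $K_y$ is contained in it. Otherwise it has a subarc $I$ which meets $K_y$ only in an end point $e$. The continuous function $\rho(p(\cdot),y)$ on $I$ vanishes only at $e$, so it takes all sufficiently small positive values in each neighborhood of $e$ in $I$. The coordinate $a_y$ then takes both values $1$ and $-1$ in each such neighborhood. This contradicts its continuity and proves the claim.

It follows that a simple closed curve in $K$ would lie in $K_L$. It would then be metrizable, and would give an embedded circle in $L$. A loop running once around this circle lifts to a path in $\mathbb Rv+\mathbb Z^3$. The image of the path in $\mathbb R^3/\mathbb Rv$ is countable and connected, so the path stays in one line parallel to $v$. As $q$ is injective on that line, the path is a simple closed curve in it, which is absurd. So $K$ contains no simple closed curve.

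\medskip
\noindent{\bf Step 4: simple closed curves in $X$.} Suppose that $J\subset X$ is a simple closed curve. Since $A_w^\circ$ is open in $X$, each point of $J\cap A_w^\circ$ is a non-end point of a subarc of $J$ lying in $A_w^\circ$. Thus $J\cap A_w^\circ$ is open and closed in $A_w^\circ$. So $J$ either misses $A_w^\circ$ or contains $A_w$.

The set $W=\{w:A_w\subset J\}$ is nonempty by Step 3. It is also finite. Indeed, by compactness there is a finite set $N\subset J$ such that $p$ maps every component of $J\setminus N$ to a set of diameter less than $1/2$. By (b), each of the disjoint connected sets $A_w^\circ$, $w\in W$, must meet $N$.

Fix $w\in W$. The closed set
$$C=\{\gamma_w(0)\}\cup\bigcup_{w'\in W\setminus\{w\}}A_{w'}$$
is disjoint from $K_w$. Follow the generalized arc $J\setminus A_w^\circ$ from $\gamma_w(1)\in K_w$ up to its first point in $C$. All earlier points lie in $K$, and $K$ is closed. We obtain a generalized arc in $K$ which meets $K_w$ but is not contained in it. This contradicts Step 3, and the proof is complete.
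\end{proof}

\end{document}
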